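\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\rs}{\mathbin{\triangleright}}
\DeclareMathOperator{\Cg}{Cg}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{Injective completeness is decidable\\ for finitely generated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether the variety generated by an arbitrary finite algebra of finite signature has enough injectives, or, equivalently, whether it is residually small and has the amalgamation and congruence extension properties. Such an algorithm was known for congruence-modular varieties, whereas residual smallness alone is undecidable, by a theorem of McKenzie. The main step is to show that the RS conjecture, which is false in general, holds effectively for varieties with the congruence extension property: if such a variety is finitely generated and residually small, then the size of its subdirectly irreducible members is bounded by an explicit elementary function of the size of its generators. We then prove that injective completeness is determined by a computable finite class of finite members of the variety. Finally, as a case study, we describe a three-element algebra whose variety has transferable injections but does not have enough injectives.
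\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the question of which finite algebras generate a variety with enough injectives. The question involves three central properties of varieties at once: congruence extension, amalgamation, and residual smallness (see~\cite{KMPT83} for a survey). It has been answered for successively larger classes of algebras, each subject to a condition on congruence lattices. We remove these conditions. Our main result is a transfer theorem that reduces the question, for every finitely generated variety, to the inspection of finitely many finite algebras.

Let us first fix terminology, referring to~\cite{BS81} for background. A variety $\V$ is \emph{finitely generated} if it has a finite signature and is generated by a finite set of finite algebras; in decision problems, this set is the input. An algebra $\m{B}$ has the \emph{congruence extension property} (for short, \textsf{CEP}) if each congruence of a subalgebra of $\m{B}$ is the restriction of a congruence of $\m{B}$, and a class has the \textsf{CEP} if all of its members do. An algebra is \emph{subdirectly irreducible} if it has a least congruence above the identity relation $\Delta$, called its \emph{monolith}. A variety is \emph{residually small} if some cardinal bounds the size of its subdirectly irreducible members.

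A \emph{span} is a pair of homomorphisms $\varphi_B\colon\m{A}\to\m{B}$ and $\varphi_C\colon\m{A}\to\m{C}$. It is \emph{doubly injective} if both are embeddings, and in this case an \emph{amalgam} is an algebra $\m{D}$ with embeddings $\psi_B\colon\m{B}\to\m{D}$ and $\psi_C\colon\m{C}\to\m{D}$ satisfying $\psi_B\varphi_B=\psi_C\varphi_C$. A variety $\V$ has the \emph{amalgamation property} (for short, \textsf{AP}) if each doubly injective span in $\V$ has an amalgam in $\V$. It has the \emph{transferable injections property} (for short, \textsf{TIP}) if each span in $\V$ with $\varphi_B$ injective can be completed in $\V$ to a commutative square with $\psi_C$ injective. An algebra $\m{E}\in\V$ is \emph{injective} if every homomorphism to $\m{E}$ from a subalgebra of some $\m{B}\in\V$ extends to $\m{B}$, and $\V$ is \emph{injectively complete}, or has \emph{enough injectives}, if each of its members embeds into an injective one. By results of Banaschewski~\cite{Ban70} and Taylor~\cite{Tay72}, a variety is injectively complete if and only if it is residually small and has the \textsf{CEP} and the \textsf{AP}.

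Following work of Day on primal algebras and of Quackenbush on quasiprimal algebras (see the introduction of~\cite{Kea91}), Koll\'ar~\cite{Kol80} characterized the injectively complete finitely generated congruence-distributive varieties. Kearnes~\cite{Kea91} extended this result to congruence-modular varieties and obtained a decision procedure for that case. More recently, Fussner and Metcalfe~\cite{FM24} proved transfer theorems that reduce the \textsf{CEP}, \textsf{AP}, and \textsf{TIP} to finitely subdirectly irreducible algebras. They derived decision procedures for finitely generated congruence-distributive varieties in which these algebras are closed under subalgebras.

In the distributive and modular settings, the subdirectly irreducible members of a residually small finitely generated variety can be listed using J\'onsson's Lemma or the Freese--McKenzie theorem~\cite{FMc81}. The \emph{RS conjecture} asserted that every residually small finitely generated variety has a finite bound on the size of such members. Positive results were obtained under restrictions on tame congruence types~\cite{HM88,Kea96}, and the residually small locally finite abelian varieties were characterized in~\cite{KKV99}. However, McKenzie refuted the conjecture~\cite{McK96a}, and proved that it is undecidable whether a finitely generated variety has a finite bound~\cite{McK96b} or is residually small~\cite{McK00}. In the presence of the \textsf{CEP}, a compactness argument of Baldwin and Berman~\cite{BB75} shows that residual smallness does imply a finite bound, but gives no estimate for it. A search for the subdirectly irreducible members therefore never recognizes a negative instance.

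We supply the missing estimate. Section~\ref{s:cep} collects the facts about the \textsf{CEP} that we need. In Section~\ref{s:rs}, we prove that a finitely generated variety with the \textsf{CEP} is residually small if and only if its subdirectly irreducible members have at most $\beta$ elements, for an explicit number $\beta$, and that one configuration is responsible for every failure of residual smallness (Theorem~\ref{t:rs}). In Section~\ref{s:inj}, we deduce the transfer theorem for injective completeness (Theorem~\ref{t:transfer}), and in Section~\ref{s:dec}, we conclude that this property is decidable for all finitely generated varieties (Theorem~\ref{t:dec}). Finally, in Section~\ref{s:flat}, we show that the test for residual smallness cannot be omitted, even when the \textsf{CEP} and \textsf{AP} both hold.

\section{The Congruence Extension Property}\label{s:cep}

Throughout the paper, for a finitely generated variety $\V$, we let $m$ be the largest size of a given generator, $\kappa$ the largest arity of a basic operation, and $f$ the size of the free algebra of $\V$ on five generators. Terms that are equal in $\V$ are identified, so there are at most $f$ terms of any given arity up to five. We write $\V_n$ for the class of members of $\V$ generated by at most $n$ elements, and $\Cg_{\m{A}}(R)$ for the congruence of $\m{A}$ generated by $R$. A \emph{polynomial} of $\m{A}$ is a term operation in which some arguments are fixed in $A$. Applied coordinatewise, it is also a polynomial of any power of $\m{A}$.

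We begin with some standard consequences of the \textsf{CEP}.

\begin{Lemma}\label{l:chain}
Let $\m{A}$ be an algebra with the \textsf{CEP}.
\begin{enumerate}[label=(\alph*)]
\item Let $\m{B}$ be the subalgebra generated by a set $G$, let $R\subseteq B^2$, and let $\lan c,d\ran\in\Cg_{\m{A}}(R)\cap B^2$. Then there are distinct elements $c=z_0,z_1,\dots,z_n=d$ of $B$ such that each set $\{z_{i-1},z_i\}$ has the form $\{t(a,\bar g),t(b,\bar g)\}$ for some term $t$, pair $\lan a,b\ran\in R$, and tuple $\bar g$ from $G$.
\item If $\m{A}$ is subdirectly irreducible and $c\neq d$ are related by its monolith, then every subalgebra containing $c$ and $d$ is subdirectly irreducible.
\end{enumerate}
\end{Lemma}
\begin{proof}
The \textsf{CEP} yields $\Cg_{\m{A}}(R)\cap B^2=\Cg_{\m{B}}(R)$ for any subalgebra $\m{B}$ and $R\subseteq B^2$. Hence (a) follows from Mal'cev's description of generated congruences. In (b), every congruence of the subalgebra other than $\Delta$ contains $\lan c,d\ran$.
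\end{proof}

We call the sets $\{z_{i-1},z_i\}$ the \emph{links} of the chain. In particular, if $\lan c,d\ran\in\Cg_{\m{A}}(a,b)$, then taking $G=\{a,b,c,d\}$ gives a chain from $c$ to $d$ whose links have the form
\[
\{t(a,a,b,c,d),\ t(b,a,b,c,d)\}
\]
for $5$-ary terms $t$. We call this a \emph{local chain}. In a finitely generated variety, a local chain has fewer than $f$ links.

Conversely, Day~\cite{Day71} proved that a variety has the \textsf{CEP} if, in each of its members $\m{A}$, every $\lan c,d\ran\in\Cg_{\m{A}}(a,b)$ belongs to the congruence generated by $\lan a,b\ran$ in the subalgebra generated by $a,b,c,d$. The next result is an easy consequence, for which we claim no novelty.

\begin{Proposition}\label{p:cep}
Let $\V$ be any finitely generated variety and let $n\ge\max(5,\kappa+3)$. Then $\V$ has the congruence extension property if and only if $\V_n$ has this property.
\end{Proposition}
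\begin{proof}
Suppose that $\V_n$ has the \textsf{CEP}, and let $\m{A}\in\V$ and $a,b\in A$. Let $R$ consist of the pairs $\lan c,d\ran$ that belong to the congruence generated by $\lan a,b\ran$ in the subalgebra generated by $a,b,c,d$. Then $R$ is reflexive and symmetric and contains $\lan a,b\ran$. If $\lan c,d\ran,\lan d,d'\ran\in R$, then the \textsf{CEP} for the subalgebra generated by $a,b,c,d,d'$ gives $\lan c,d'\ran\in R$. If $\lan c,d\ran\in R$ and $p$ is a basic operation with all but one of its arguments fixed, then the \textsf{CEP} for the subalgebra generated by $a,b,c,d$ and the fixed arguments gives $\lan p(c),p(d)\ran\in R$. So $R$ is a congruence, $\Cg_{\m{A}}(a,b)\subseteq R$, and Day's theorem applies.
\end{proof}

\begin{Lemma}[cf.~\cite{BB75}]\label{l:bb}
Let $\V$ be a residually small finitely generated variety with the \textsf{CEP}. Then some natural number bounds the size of its subdirectly irreducible members.
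\end{Lemma}
\begin{proof}
There are finitely many possible forms for a local chain, so a single first-order formula $\pi(a,b,c,d)$ expresses $\lan c,d\ran\in\Cg(a,b)$ throughout $\V$. The subdirectly irreducible members are therefore defined within $\V$ by the sentence $\exists c,d\,(c\neq d\ \&\ \forall a,b\,(a\neq b\to\pi(a,b,c,d)))$. If their sizes had no finite bound, then by compactness they would have no bound at all.
\end{proof}

\section{Residual Smallness}\label{s:rs}

We first isolate the configuration that produces large subdirectly irreducible algebras. A \emph{corner} of an algebra $\m{A}$ is a triple $\lan c,d,w\ran\in A^3$ with $c\neq d$ for which there exist polynomials $\sigma(x,\bar y)$ and $\tau(x,\bar y)$, elements $a,b$, and tuples $\bar u,\bar v$ satisfying
\begin{equation}\label{e:corner}
\begin{gathered}
\sigma(a,\bar u)=\sigma(b,\bar v)=c,\qquad \tau(a,\bar u)=\tau(b,\bar v)=d,\\
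\sigma(a,\bar v)=\tau(a,\bar v)=w.
\end{gathered}
\end{equation}
For $k\ge 1$, index the coordinates of $\m{A}^{k+1}$ by $0,\dots,k$. Given $I\subseteq\{1,\dots,k\}$, let $c_I$ have value $w$ on $I$ and $c$ elsewhere, and let $d_I$ have value $w$ on $I$ and $d$ elsewhere. Define
\[
\Theta_k:=\Cg_{\m{A}^{k+1}}(\{\lan c_I,d_I\ran\mid\emptyset\neq I\subseteq\{1,\dots,k\}\}).
\]
We say that the corner \emph{collapses} if $\lan c_\emptyset,d_\emptyset\ran\in\Theta_k$ for some $k$.

The following lemma uses the familiar method of building large subdirectly irreducible quotients of powers from a fixed finite pattern (cf.~\cite[Chapter~10]{HM88} and~\cite{Kea96,KKV99}).

\begin{Lemma}\label{l:large}
If a corner of $\m{A}$ does not collapse, then for each $k\ge 1$, the algebra $\m{A}^{k+1}$ has a subdirectly irreducible quotient with more than $k$ elements.
\end{Lemma}
\begin{proof}
Let $\Psi\supseteq\Theta_k$ be a congruence that is maximal subject to omitting $\lan c_\emptyset,d_\emptyset\ran$. Then $\m{A}^{k+1}/\Psi$ is subdirectly irreducible. For $0\le i\le k$, define an element $x_i$ and a tuple $\bar y_i$ of $\m{A}^{k+1}$ by letting $\lan x_i(l),\bar y_i(l)\ran$ be $\lan a,\bar u\ran$ for $l\le i$ and $\lan b,\bar v\ran$ for $l>i$. If $i<j$ and $x_i\mathrel{\Psi}x_j$, then for $I:=\{i+1,\dots,j\}$, it follows from~\eqref{e:corner} that
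\[
c_\emptyset=\sigma(x_i,\bar y_i)\mathrel{\Psi}\sigma(x_j,\bar y_i)=c_I\mathrel{\Psi}d_I=\tau(x_j,\bar y_i)\mathrel{\Psi}\tau(x_i,\bar y_i)=d_\emptyset,
\]
a contradiction. So $x_0,\dots,x_k$ lie in distinct $\Psi$-classes.
\end{proof}

For the converse, we need some basic tame congruence theory. Let $\Psi$ cover $\Theta$ in the congruence lattice of a finite algebra $\m{A}$. A \emph{minimal set} for $\lan\Theta,\Psi\ran$ is a set $U$ that is minimal among the ranges of unary polynomials that do not map $\Psi$ into $\Theta$. A \emph{trace} in $U$ is a class of $\Psi\cap U^2$ that is not contained in a $\Theta$-class. The following facts are proved in~\cite{HM88}; see Theorems~2.8 and~2.11 for (T1) and (T2), and Chapters~4 and~5 for (T3).

\begin{enumerate}[label=(T\arabic*)]
\item The set $U$ is the range of an idempotent unary polynomial. Any unary polynomial with values in $U$ either permutes $U$ or maps $\Psi\cap U^2$ into $\Theta$.
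\item Every pair in $\Psi\setminus\Theta$ is mapped by some unary polynomial to a pair in $(\Psi\cap U^2)\setminus\Theta$.
\item The pair $\lan\Theta,\Psi\ran$ has one of the types $\m{1},\dots,\m{5}$, which is also the type of $\lan\Delta,\Psi/\Theta\ran$ in $\m{A}/\Theta$. For types $\m{3}$ and $\m{4}$, the set $U$ contains exactly one trace, and this trace has two elements. Now let $\Theta=\Delta$. For type $\m{5}$, a trace can be labelled $\{0,1\}$ so that every polynomial preserving it restricts to a constant or a meet of variables. For types $\m{1}$ and $\m{2}$, the congruence $\Psi$ is \emph{abelian}: for any term $t$, if $c\mathrel{\Psi}d$ and $\bar u\mathrel{\Psi}\bar v$ coordinatewise, then $t(c,\bar u)=t(c,\bar v)$ if and only if $t(d,\bar u)=t(d,\bar v)$.
\end{enumerate}

For the next three lemmas, let $\V$ be a finitely generated variety with the \textsf{CEP}, and let $\m{S}\in\V$ be a finite subdirectly irreducible algebra \emph{in which every corner collapses}. Let $\mu$ be its monolith, $U$ a minimal set for $\lan\Delta,\mu\ran$, $e$ an idempotent polynomial with range $U$, and $N$ a trace in $U$. By (T1), for any distinct $c,d\in N$, a unary polynomial $p$ with values in $U$ permutes $U$ if and only if $p(c)\neq p(d)$.

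Although we have no control over the power in which a corner collapses, we can extract what we need from just two coordinates.

\begin{Lemma}\label{l:collapse}
Let $\lan c,d,w\ran$ be a corner of $\m{S}$ with $c,d\in N$.
\begin{enumerate}[label=(\alph*)]
\item There is a $4$-ary term $g$ such that $eg(c,d,c,d)$ and $eg(w,w,c,d)$ are distinct elements of $N$.
\item There are a term $t$ and tuples $\bar r,\bar s$ from $\{c,d,w\}$ such that $et(c,\bar r)\neq et(d,\bar r)$ and $et(w,\bar s)=c$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $k$ with $\lan c_\emptyset,d_\emptyset\ran\in\Theta_k$, and let $G$ consist of all $c_I$ and $d_I$ for $I\subseteq\{1,\dots,k\}$. By Lemma~\ref{l:chain}(a), the subalgebra generated by $G$ contains a chain $c_\emptyset=z_0,\dots,z_n=d_\emptyset$ whose links have the form $\{t(c_I,\bar g),t(d_I,\bar g)\}$, where $I\neq\emptyset$ and $\bar g$ is from $G$. The two members of such a link agree on $I$ and are $\mu$-related in every coordinate. In particular, all coordinates of each $e(z_i)$ belong to $N$.

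(a) Since $e(z_0(0))=c\neq d=e(z_n(0))$, some link satisfies $e(z_{i-1}(0))\neq e(z_i(0))$. Choose $l$ in the corresponding set $I$. As $z_{i-1}(l)=z_i(l)$, one member $z$ of this link satisfies $e(z(0))\neq e(z(l))$. The pair $\lan z(0),z(l)\ran$ lies in the subalgebra of $\m{S}^2$ generated by $\lan c,w\ran$, $\lan d,w\ran$, $\lan c,c\ran$, and $\lan d,d\ran$. Hence it equals $\lan g(c,d,c,d),g(w,w,c,d)\ran$ for some term $g$.

(b) Take the least $i$ with $e(z_i)\neq c_\emptyset$. For the link $\{z_{i-1},z_i\}$, the elements $et(c_I,\bar g)$ and $et(d_I,\bar g)$ differ at some coordinate $j\notin I$, and one of them is $c_\emptyset$. Let $\bar r:=\bar g(j)$, and let $\bar s:=\bar g(l)$ for any $l\in I$.
\end{proof}

Next, we consider abelian monoliths. Part (a) below is an analogue of the fact that abelian congruences are central in congruence-modular varieties with the \textsf{CEP}~\cite{Kis85}.

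\begin{Lemma}\label{l:abelian}
Suppose that $\mu$ is abelian.
\begin{enumerate}[label=(\alph*)]
\item For any polynomial $p$, pair $\lan c,d\ran\in\mu$, and arbitrary tuples $\bar u,\bar v$, if $p(c,\bar u)=p(c,\bar v)$, then $p(d,\bar u)=p(d,\bar v)$.
\item $|N|\le(2f)^f$.
\item Let $p(x,y,\bar z)$ be a polynomial with values in $U$. If $p(-,a,\bar u)$ and $p(-,b,\bar v)$ permute $U$, then so does $p(-,a,\bar v)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The elements $\lan p(c,\bar u),p(c,\bar v)\ran$ and $\lan p(d,\bar u),p(d,\bar v)\ran$ of $\m{S}^2$ are related by $\Cg_{\m{S}^2}(\lan c,c\ran,\lan d,d\ran)$. The first belongs to $\Delta$, and hence the second belongs to $\mu$. So all four parameters of a local chain between them belong to $\mu$. Since $\mu$ is abelian, if one member of a link belongs to $\Delta$, then so does the other. Hence the whole chain lies in $\Delta$.

(b) Fix distinct $c,d\in N$. By (a), for each $5$-ary term $t$, the relation $\{\lan t(c,\bar v),t(d,\bar v)\ran\mid\bar v\in S^4\}$ and its converse are partial functions. Each $x\in N$ satisfies $\lan c,x\ran\in\mu=\Cg_{\m{S}}(c,d)$, and a local chain shows that $x$ is obtained from $c$ by fewer than $f$ applications of these partial functions. There are at most $2f$ such functions, so $|N|\le\sum_{j<f}(2f)^j\le(2f)^f$.

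(c) For a polynomial $P(x,\bar y)$ with values in $U$, let $P^*(x,\bar y)$ be its $|U|!$-fold iterate in $x$. Then $P^*(-,\bar y)$ is the identity on $U$ whenever $P(-,\bar y)$ permutes $U$, and fails to permute $U$ otherwise. Replacing $p$ by $p^*$, we may assume that $p(-,a,\bar u)$ and $p(-,b,\bar v)$ are the identity on $U$.

Fix distinct $c,d\in N$ and suppose that $p(-,a,\bar v)$ does not permute $U$. Then it maps $c$ and $d$ to the same element $w$, and the polynomials $p(c,y,\bar z)$ and $p(d,y,\bar z)$ show that $\lan c,d,w\ran$ is a corner. Take $t,\bar r,\bar s$ from Lemma~\ref{l:collapse}(b), and define
\[
P(x,y,\bar z,\bar z'):=et(p(x,y,\bar z),\bar z'),\qquad \bar\alpha:=\lan a,\bar u,\bar r\ran,\qquad\bar\alpha':=\lan a,\bar v,\bar s\ran.
\]
Then $P(c,\bar\alpha)\neq P(d,\bar\alpha)$, so $P(-,\bar\alpha)$ permutes $U$, while $P(c,\bar\alpha')=P(d,\bar\alpha')=c$. Hence
\[
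P^*(c,\bar\alpha)=c=P^*(c,\bar\alpha')\quad\text{and}\quad P^*(d,\bar\alpha)=d\neq c=P^*(d,\bar\alpha'),
\]
contradicting (a).
\end{proof}

Note that the bound in (b) holds also when $\mu$ is not abelian, since then $|N|=2$.

Let us call a sequence $a_1,\dots,a_n\in S$ a \emph{ladder over} $N$ if there are a ternary polynomial $q$ and distinct $c,d\in N$ such that
\[
q(a_i,a_i,a_j)=c\quad\text{and}\quad q(a_j,a_i,a_j)=d\qquad\text{for all }i<j.
\]

\begin{Lemma}\label{l:ladder}
Every ladder over $N$ has length at most $\max(m,2^f+1)$.
\end{Lemma}
\begin{proof}
Let $a_1,\dots,a_n$, $q$, $c$, and $d$ be as above. We distinguish cases according to the type of $\lan\Delta,\mu\ran$.

\medskip\noindent
\emph{Types $\m{3}$ and $\m{4}$.} Write $\m{S}=\m{B}/\Theta$, where $\m{B}$ is a subalgebra of a finite product of generators of $\V$, and let $\Psi$ be the preimage of $\mu$. By (T3), a minimal set for $\lan\Theta,\Psi\ran$ has a unique trace $\{0,1\}\subseteq B$. Fix a coordinate at which $0$ and $1$ differ, and choose a preimage $b_i\in B$ of each $a_i$. For $i<j$, the polynomial $q(-,a_i,a_j)$ lifts to a polynomial of $\m{B}$ that maps $\lan b_i,b_j\ran$ into $\Psi\setminus\Theta$. By (T2), some polynomial of $\m{B}$ then maps $\{b_i,b_j\}$ onto $\{0,1\}$, so $b_i$ and $b_j$ differ at the fixed coordinate. Hence $n\le m$.

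\medskip\noindent
\emph{Type $\m{5}$.} Label $N=\{0,1\}$ as in (T3), and suppose that $n\ge 3$. Then
\begin{align*}
q(a_2,a_2,a_3)=q(a_1,a_1,a_2)=1\quad\text{and}\quad q(a_2,a_1,a_2)=0&\qquad\text{if }c=1,\\
q(a_2,a_1,a_2)=q(a_3,a_2,a_3)=1\quad\text{and}\quad q(a_2,a_2,a_3)=0&\qquad\text{if }c=0.
\end{align*}
In either case, $\sigma:=q$ and the constant polynomial $\tau:=0$ show that $\lan 1,0,0\ran$ is a corner. By Lemma~\ref{l:collapse}(b), there are a term $t$ and tuples $\bar r,\bar s$ from $N$ such that $et(1,\bar r)\neq et(0,\bar r)$ and $et(0,\bar s)=1$. Since $N$ is a class of $\mu\cap U^2$, the last equation implies that $et$ preserves $N$. Its restriction to $N$ depends on the first variable, so it is a meet of variables that includes the first. But then $et(0,\bar s)=0$, a contradiction. Hence $n\le 2$.

\medskip\noindent
\emph{Types $\m{1}$ and $\m{2}$.} For $a\in S$, let $T(a)$ be the set of $5$-ary terms $t$ such that $et(a,\bar u,-)$ permutes $U$ for some $\bar u\in S^3$. We show that $T(a_i)\neq T(a_j)$ whenever $i<j<n$, which gives $n\le 2^f+1$.

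Let $\sigma(x,y):=q(x,x,y)$ and $\tau(x,y):=q(y,x,y)$. The pair $\lan\sigma,\tau\ran$ takes the value $\lan c,d\ran$ at each of $\lan a_i,a_j\ran$, $\lan a_i,a_n\ran$, and $\lan a_j,a_n\ran$, and a value $\lan w,w\ran$ at $\lan a_j,a_j\ran$. So $\lan c,d,w\ran$ is a corner. Take $g$ from Lemma~\ref{l:collapse}(a) and let $h(x,y):=eg(\sigma(x,y),\tau(x,y),c,d)$. Then there are distinct $c',d'\in N$ with
\[
h(a_i,a_n)=h(a_i,a_j)=h(a_j,a_n)=c'\quad\text{and}\quad h(a_j,a_j)=d'.
\]
The polynomial $h(-,\lan a_n,a_j\ran)$ of $\m{S}^2$ therefore shows that $\lan c',c'\ran$ and $\lan c',d'\ran$ are related by $\Cg_{\m{S}^2}(\lan a_i,a_i\ran,\lan a_j,a_j\ran)$.

Apply $e$ to a local chain between these two pairs. The result starts in $\Delta$ and ends outside $\Delta$, so some link has exactly one member in $\Delta$. The members of this link are
\[
\lan et(a,\bar v,c'),\,et(a,\bar v,d')\ran\qquad(a\in\{a_i,a_j\}),
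\]
where $t$ is a $5$-ary term and $\bar v:=\lan a_i,a_j,c'\ran$. Hence we can write $\{a_i,a_j\}=\{a,b\}$ so that $et(b,\bar v,-)$ permutes $U$ and $et(a,\bar v,-)$ does not. Then $t\in T(b)$ and, by Lemma~\ref{l:abelian}(c), $t\notin T(a)$.
\end{proof}

We can now prove the main result of this section. For a finitely generated variety $\V$, define
\[
\lambda:=m+2^f+1,\qquad\gamma:=f^4(2f)^{2f},\qquad\beta:=2^f\gamma^{\gamma\lambda}.
\]
The idea is to show that a large subdirectly irreducible algebra gives rise to a long ladder in one of its subdirectly irreducible \emph{quotients}, whose monolith may have a different type.

\begin{Theorem}\label{t:rs}
Let $\V$ be any finitely generated variety with the congruence extension property. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\V$ is residually small.
\item Every corner of a finite subdirectly irreducible member of $\V$ collapses.
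\item Every subdirectly irreducible member of $\V$ has at most $\beta$ elements.
\end{enumerate}
\end{Theorem}
\begin{proof}
(3)\,$\Rightarrow$\,(1). Immediate.

(1)\,$\Rightarrow$\,(2). This follows from Lemmas~\ref{l:bb} and~\ref{l:large}.

(2)\,$\Rightarrow$\,(3). Suppose that some subdirectly irreducible $\m{A}\in\V$ has more than $\beta$ elements. By Lemma~\ref{l:chain}(b) and local finiteness, we may assume that $\m{A}$ is finite. Fix distinct elements $c_0,d_0$ related by its monolith.

For each ordered pair $\varphi$ of distinct elements of $A$, fix a quotient $\m{S}_\varphi$ of $\m{A}$ by a congruence that is maximal subject to omitting $\varphi$. Then $\m{S}_\varphi$ is subdirectly irreducible and the image of $\varphi$ generates its monolith. Fix a minimal set for this monolith and an idempotent polynomial $e_\varphi$ with this range. Using (T2), fix also a unary polynomial $k_\varphi$ that maps the image of $\varphi$ to a pair $\lan c_\varphi,d_\varphi\ran$ of distinct elements of a trace $N_\varphi$ in this minimal set. By (2), Lemmas~\ref{l:collapse}--\ref{l:ladder} apply to $\m{S}_\varphi$. When computing in $\m{S}_\varphi$, we denote elements of $A$ and their images by the same symbols.

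For $a\in A$, let $\Pi(a)$ be the set of $5$-ary terms $p$ such that $p(a,\bar u)=c_0$ for some $\bar u\in A^4$. Since $\Pi$ takes at most $2^f$ values, it is constant on a set $X\subseteq A$ with $|X|>\gamma^{\gamma\lambda}$. Order $X$ linearly. Given $a<b$ in $X$, we let $\bar v:=\lan a,b,c_0,d_0\ran$ and choose four terms $p,s,t,g$ as follows.

First, $\lan c_0,d_0\ran\in\Cg_{\m{A}}(a,b)$, and the first link of a local chain provides a $5$-ary term $p$ and an element $w_0\neq c_0$ such that
\[
\{p(a,\bar v),p(b,\bar v)\}=\{c_0,w_0\}.
\]

\noindent
\textbf{Claim.} There are ternary terms $s,t$ such that, in $\m{A}$,
\[
s(w_0,c_0,d_0)=t(w_0,c_0,d_0)\quad\text{and}\quad s(c_0,c_0,d_0)\neq t(c_0,c_0,d_0).
\]

\noindent
\emph{Proof of claim.} Otherwise, there is a homomorphism from the subalgebra generated by $w_0,c_0,d_0$ to $\m{A}$ that sends $w_0$ to $c_0$ and fixes $c_0$ and $d_0$. By the \textsf{CEP}, its kernel extends to a congruence of $\m{A}$ that contains $\lan w_0,c_0\ran$ and omits $\lan c_0,d_0\ran$. This is impossible, since $\lan c_0,d_0\ran$ belongs to the monolith.\qed

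\medskip
Let $\varphi:=\lan s(c_0,c_0,d_0),t(c_0,c_0,d_0)\ran$, noting that this pair depends only on $s$ and $t$. Define polynomials of $\m{S}_\varphi$ by
\[
\sigma(x,\bar y):=k_\varphi s(p(x,\bar y),c_0,d_0)\quad\text{and}\quad\tau(x,\bar y):=k_\varphi t(p(x,\bar y),c_0,d_0).
\]
Write $\{a,b\}=\{a',b'\}$, where $p(a',\bar v)=w_0$ and $p(b',\bar v)=c_0$ in $\m{A}$. Since $p\in\Pi(b')=\Pi(a')$, there is a $\bar u\in A^4$ with $p(a',\bar u)=c_0$. The pair $\lan\sigma,\tau\ran$ then takes the value $\lan c_\varphi,d_\varphi\ran$ at $\lan a',\bar u\ran$ and at $\lan b',\bar v\ran$, and, by the claim, a value $\lan w,w\ran$ at $\lan a',\bar v\ran$. So $\lan c_\varphi,d_\varphi,w\ran$ is a corner of $\m{S}_\varphi$. Take $g$ from Lemma~\ref{l:collapse}(a) and define
\[
q(x,y,z):=e_\varphi g\bigl(\sigma(x,y,z,c_0,d_0),\,\tau(x,y,z,c_0,d_0),\,c_\varphi,\,d_\varphi\bigr).
\]
Then $q(a,a,b)$ and $q(b,a,b)$ are distinct elements of $N_\varphi$.

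Now colour the pair $a<b$ by
\[
\lan p,\,s,\,t,\,g,\,q(a,a,b),\,q(b,a,b)\ran.
\]
The four terms determine $\varphi$ and $q$, and $|N_\varphi|\le(2f)^f$, so there are at most $\gamma$ colours. Since $|X|>\gamma^{\gamma\lambda}$, the standard bound in Ramsey's theorem yields $a_1<\dots<a_\lambda$ in $X$ all of whose pairs have the same colour. For the corresponding $\varphi$, the images of these elements in $\m{S}_\varphi$ form a ladder over $N_\varphi$. As $\lambda>\max(m,2^f+1)$, this contradicts Lemma~\ref{l:ladder}.
\end{proof}

\section{Amalgamation and Injective Completeness}\label{s:inj}

Once the subdirectly irreducible algebras are bounded, the \textsf{CEP} also bounds the spans that have to be amalgamated. The argument is classical (cf.~\cite{Ban70,Tay72}); we include it to keep track of the number of generators.

\begin{Proposition}\label{p:inj}
Let $\V$ be a variety with the congruence extension property whose subdirectly irreducible members have at most $n$ elements, where $n$ is finite. The following are equivalent:
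\begin{enumerate}[label=(\arabic*)]
\item $\V$ is injectively complete.
\item $\V$ has the transferable injections property.
\item $\V$ has the amalgamation property.
\item Every doubly injective span in $\V_{n+1}$ has an amalgam in $\V$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1)\,$\Rightarrow$\,(2). Let $\psi_C$ embed $\m{C}$ into an injective algebra, and extend $\psi_C\varphi_C$ along $\varphi_B$.

(2)\,$\Rightarrow$\,(3). Apply the \textsf{TIP} to a doubly injective span and to its mirror image, and take the product of the two resulting algebras.

(3)\,$\Rightarrow$\,(4). Immediate.

(4)\,$\Rightarrow$\,(1). Each subdirectly irreducible member of $\V$ embeds into one that has no proper subdirectly irreducible extension in $\V$. Since products of injective algebras are injective, it suffices to show that any such maximal algebra $\m{E}$ is injective. By Zorn's Lemma, we need only extend a homomorphism $h\colon\m{A}\to\m{E}$ to an algebra $\m{B}\in\V$ generated by its subalgebra $\m{A}$ and one further element.

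Using the \textsf{CEP}, extend $\ker(h)$ to a congruence $\Phi$ of $\m{B}$. Then $\m{A}/\ker(h)$ embeds into both $\m{E}$ and $\m{B}/\Phi$, and all three algebras belong to $\V_{n+1}$. Let $\m{D}\in\V$ be an amalgam, with $\m{E}$ as a subalgebra, and let $\Psi$ be a congruence of $\m{D}$ that is maximal subject to $\Psi\cap E^2=\Delta$. Every congruence strictly above $\Psi$ contains the monolith of $\m{E}$, so $\m{D}/\Psi$ is subdirectly irreducible. By the choice of $\m{E}$, the embedding $\m{E}\to\m{D}/\Psi$ is an isomorphism. The composite $\m{B}\to\m{B}/\Phi\to\m{D}\to\m{D}/\Psi\cong\m{E}$ then extends $h$.
\end{proof}

Combining these results, we obtain our transfer theorem.

\begin{Theorem}\label{t:transfer}
Let $\V$ be any finitely generated variety and let $\ell:=\max(\beta+1,\kappa+3)$. Then $\V$ is injectively complete if and only if
\begin{enumerate}[label=(\roman*)]
\item $\V_\ell$ has the congruence extension property;
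\item every subdirectly irreducible member of $\V_\ell$ has at most $\beta$ elements;
\item every doubly injective span in $\V_\ell$ has an amalgam in $\V_{2\ell}$.
\end{enumerate}
Moreover, (i) and (ii) hold if and only if $\V$ has the congruence extension property and is residually small.
\end{Theorem}
\begin{proof}
Since $\ell\ge\max(5,\kappa+3)$, condition (i) is equivalent to the \textsf{CEP} for $\V$, by Proposition~\ref{p:cep}. Suppose that it holds. By Lemma~\ref{l:chain}(b), any subdirectly irreducible member of $\V$ with more than $\beta$ elements has a subdirectly irreducible subalgebra generated by $\beta+1$ distinct elements. So (ii) is equivalent to condition (3) of Theorem~\ref{t:rs}, and hence to residual smallness. This proves the last statement.

If (i)--(iii) hold, then $\V$ is injectively complete, by Proposition~\ref{p:inj} with $n=\beta$. Conversely, an injectively complete variety is residually small and has the \textsf{CEP} and \textsf{AP}~\cite{Ban70,Tay72}. So (i) and (ii) hold, and (iii) follows by replacing an amalgam with the subalgebra generated by the images of $\m{B}$ and $\m{C}$.
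\end{proof}

\section{Decidability}\label{s:dec}

Suppose that $\V$ is generated by given finite algebras $\m{M}_1,\dots,\m{M}_r$. For each $n\ge 1$, its free algebra on $n$ generators can be constructed as the subalgebra of $\prod_i\m{M}_i^{M_i^n}$ generated by the projections. Up to isomorphism, the members of $\V_n$ are the quotients of this algebra. We can therefore compute $f$, $\beta$, and $\ell$, list the members of $\V_\ell$ and $\V_{2\ell}$, and check conditions (i)--(iii) of Theorem~\ref{t:transfer} by exhaustion. The size of each object involved is bounded by a tower of exponentials of fixed height in the size of the input. This proves the following result.

\begin{Theorem}\label{t:dec}
There is an algorithm, running in elementary time, that decides for any finitely generated variety $\V$ whether $\V$ is injectively complete. The algorithm also decides whether $\V$ has the congruence extension property and, if it does, whether $\V$ is residually small. If both hold, then it lists the subdirectly irreducible members of $\V$ and decides whether $\V$ has the amalgamation and transferable injections properties.
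\end{Theorem}

\begin{Remark}
A residually small finitely generated congruence-modular variety with the \textsf{AP} has the \textsf{CEP}~\cite{BM88}. Hence the \textsf{AP}, the \textsf{TIP}, and injective completeness coincide for residually small finitely generated congruence-modular varieties, and in particular for all finitely generated congruence-distributive varieties. Theorem~\ref{t:dec} therefore subsumes the decision procedures for the \textsf{CEP}, \textsf{AP}, and \textsf{TIP} in~\cite[Section~5]{FM24}.
\end{Remark}

\section{A Case Study: Flat Algebras}\label{s:flat}

A finitely generated congruence-modular variety with the \textsf{CEP} is always residually small~\cite{Kis85,FMc81}. We show here that without modularity, not even the \textsf{CEP} and \textsf{AP} together imply residual smallness. The example is a simple instance of the flat algebras studied in~\cite{Jac08}.

For a set $X$ and an element $0\notin X$, let $X^\flat:=\lan X\cup\{0\},\wedge,\rs\ran$, where
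\[
x\wedge y:=\begin{cases}x&\text{if }x=y,\\0&\text{otherwise,}\end{cases}
\qquad
x\rs y:=\begin{cases}y&\text{if }x\neq 0,\\0&\text{otherwise.}\end{cases}
\]
Let $\mathcal{F}$ be the variety generated by $\{1,2\}^\flat$. It satisfies, for $*\in\{\wedge,\rs\}$,
\begin{gather}
x*x\approx x,\qquad (x\wedge y)\rs x\approx x\wedge y\approx(x\wedge y)\rs y,\label{e:flat1}\\
z\rs(x*y)\approx(z\rs x)*y\approx x*(z\rs y).\label{e:flat2}
\end{gather}

\begin{Proposition}\label{p:flat}
The variety $\mathcal{F}$ has the congruence extension and amalgamation properties, but is not residually small.
\end{Proposition}
\begin{proof}
Identifying all tuples with a zero coordinate in $(\{1,2\}^\flat)^J$, for a non-empty set $J$, gives $(\{1,2\}^J)^\flat$. Hence every $X^\flat$ belongs to $\mathcal{F}$. If a congruence of $X^\flat$ relates $a\neq 0$ to some $b\neq a$, then it relates $a=a\wedge a$ to $a\wedge b=0$, and hence every $x=a\rs x$ to $0$. So $X^\flat$ is simple for $X\neq\emptyset$, and $\mathcal{F}$ is not residually small.

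Now let $\m{A}\in\mathcal{F}$. For $a\in A$, the set $J_a:=\{x\in A\mid a\rs x=x\}$ contains $a$ and, by~\eqref{e:flat2}, contains $x*y$ and $y*x$ whenever it contains $x$. Given $a,b\in A$, it follows from~\eqref{e:flat1} and~\eqref{e:flat2} that
\[
\Delta\cup\{\lan c,d\ran\in(J_a\cup J_b)^2\mid(a\wedge b)\rs c=(a\wedge b)\rs d\}
\]
is a congruence containing $\lan a,b\ran$. So if $\lan c,d\ran\in\Cg_{\m{A}}(a,b)$ and $c\neq d$, then $c\equiv(a\wedge b)\rs c=(a\wedge b)\rs d\equiv d$ modulo the congruence generated by $\lan a,b\ran$ in the subalgebra generated by $a,b,c,d$. By Day's theorem, $\mathcal{F}$ has the \textsf{CEP}.

Suppose next that $\m{A}$ is finitely subdirectly irreducible, that is, $\Delta$ is not the meet of two strictly larger congruences. For each $a\in A$, the kernel of the idempotent endomorphism $x\mapsto a\rs x$ meets the congruence $\Delta\cup J_a^2$ in $\Delta$. Hence either $J_a=A$, or $J_a=\{a\}$ and $a$ is the unique absorbing element of $\m{A}$. If $a\neq b$, then $J_{a\wedge b}\neq A$, by~\eqref{e:flat1}, so $a\wedge b$ is absorbing. The finitely subdirectly irreducible members of $\mathcal{F}$ are therefore, up to isomorphism, the algebras $X^\flat$, and this class is closed under subalgebras.

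By~\cite[Section~3]{FM24}, a variety with the \textsf{CEP} whose finitely subdirectly irreducible members are closed under subalgebras has the \textsf{AP} if every doubly injective span of these members has an amalgam in the variety. If $\m{A}$ is trivial in such a span, then $\m{B}\times\m{C}$ is an amalgam, by idempotence. Otherwise, both embeddings preserve $0$, so we may assume that $\m{B}=Y^\flat$, $\m{C}=Z^\flat$, and $\m{A}=(Y\cap Z)^\flat$. Then $(Y\cup Z)^\flat$ is an amalgam.
\end{proof}

The obstruction promised by Theorem~\ref{t:rs} occurs already in the generator of $\mathcal{F}$. The polynomials $(x\wedge y)\rs 1$ and $(x\wedge y)\rs 2$ show that $\lan 1,2,0\ran$ is a corner. It does not collapse, since $\Theta_k$ identifies only tuples with a zero coordinate.

\begin{Remark}
A variety has the \textsf{TIP} if and only if it has the \textsf{CEP} and \textsf{AP}~\cite{Bac72}, so $\mathcal{F}$ has the \textsf{TIP} without being injectively complete. Theorem~\ref{t:dec} recognizes the finitely generated varieties that have the \textsf{CEP} and are not residually small, but does not decide which of them have the \textsf{TIP}. We leave this question open.
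\end{Remark}

\end{document}
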